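\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fq}{\FF_q}
\newcommand{\ml}{\mathcal L}
\newcommand{\sett}[2]{\left\{ #1 \,\, || \,\, #2 \right\}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AG}{AG}

\title{On three inequidistributed directions in finite affine planes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 A (multi)set of points in a finite affine plane is inequidistributed from a direction if two lines with that direction meet it in different numbers of points.
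 Adriaensen, Csajb\'ok, and Weiner classified the (multi)sets with exactly 3 inequidistributed directions in finite translation planes.
 For ordinary sets, they reduce the problem to planes of prime order and apply a theorem of Kiss and Somlai.
 We give a direct proof, which obtains the prime case along with the others.
 Once the origin is placed on a fullest vertical and an emptiest horizontal line, the set can be read off from a single counting identity.
\end{abstract}

\section{Introduction}

\subsection{Previous work}

Throughout, $A_q$ is an affine plane of order $q$, and a \emph{direction} is one of its $q+1$ parallel classes.
In the Desarguesian plane $\AG(2,q)$, the class of lines with slope $d \in \fq \cup \{\infty\}$ is written $(d)$.
An \emph{integer multiset} $S$ assigns a multiplicity $\mu_S(P) \in \ZZ$ to every point $P$.
Ordinary sets are those with multiplicities in $\{0,1\}$.
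The numbers $|S|$ and $|S \cap \ell|$ are the sums of $\mu_S$ over the plane and over the line $\ell$.

\begin{df}
 An integer multiset $S$ is \emph{equidistributed} from a direction if $|S \cap \ell| = |S|/q$ for each line $\ell$ with that direction.
 If not, it is \emph{inequidistributed} from that direction.
\end{df}

The study of sets with few inequidistributed (or \emph{special}) directions goes back to Ghidelli \cite{Ghidelli}, and extends R\'edei's direction problem.
Kiss and Somlai settled the case of 3 directions in planes of prime order.
Here and below, $p$ is a prime and the elements of $\FF_p$ are read as the integers $0,\dots,p-1$.

\begin{thm}[{\cite{KS}}]
 \label{Thm:KS}
 Up to affine equivalence, the sets in $\AG(2,p)$ with exactly 3 inequidistributed directions are $\sett{(x,y) \in \FF_p^2}{x<y}$ and its complement.
\end{thm}

Their proof bounds the degree of the line counts, viewed as polynomials, by means of R\'edei polynomials and Newton's identities, and then rebuilds the set row by row.
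See \cite{ASW} for another proof of the degree bound, and \cite[Lemma 3.4]{GKS} for the second step.

Adriaensen, Csajb\'ok, and Weiner \cite{ACW} extended Theorem \ref{Thm:KS} to all finite translation planes.
They develop a lifting construction from $\AG(2,p)$ to $\AG(2,p^h)$, show that a set with 3 inequidistributed directions becomes a lift after its full lines are deleted, and finish with Theorem \ref{Thm:KS}.
An orthogonal decomposition of the space of functions on the plane then carries the result to other translation planes.

There is also a closely related earlier theorem in a different language.
Three parallel classes form a Latin square, and a non-empty proper subset of the plane is equidistributed from all other directions precisely when it is a $(q-3)$-perfect set in the graph of this square.
Bailey, Cameron, Gavrilyuk, and Goryainov \cite[Theorem 5.4]{BCGG} showed that such sets are disjoint unions of rows, columns, letters, or inflations of ``corner sets'' of cyclic Latin squares.
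Their proof is a six-part induction that uncovers the square one block of rows at a time.

\subsection{Main results}

We give a short proof of the classification in \cite{ACW} that relies on none of the results above.
Let $q=p^h$ and let $\Tr: \fq \to \FF_p$ be the absolute trace.
For $a \in \fq$, put
\[
 L_a = \sett{(x,y) \in \fq^2}{\Tr(ax) < \Tr(ay)}, \qquad L = L_1, \qquad D = \{(\infty),(0),(1)\}.
\]
Then $L_0 = \emptyset$, and for $a \neq 0$ the map $(x,y) \mapsto (ax,ay)$ takes $L_a$ to $L$ and fixes every direction of $\AG(2,q)$.

\begin{thm}[{\cite[Theorem 1.10]{ACW}}]
 \label{Thm:Sets}
 In $\AG(2,q)$, the inequidistributed directions of $L$ are exactly $(\infty)$, $(0)$, and $(1)$.
 Any set with exactly 3 inequidistributed directions is an affine image of a disjoint union of $L$ and zero or more parallel lines.
\end{thm}

To treat multisets and translation planes together, call an affine plane \emph{standard} if its point set is $\fq^2$ and its lines include $X=t$, $Y=t$, and $X-Y=t$ for all $t \in \fq$.
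As in $\AG(2,q)$, these three parallel classes are called $(\infty)$, $(0)$, and $(1)$.
Let $\ZZ\ml(D)$ be the set of integer combinations of these lines, that is, of functions $f_1(x)+f_2(y)+f_3(x-y)$ with $f_i: \fq \to \ZZ$.

\begin{thm}[{cf.\ \cite[Theorem 4.6]{ACW}}]
 \label{Thm:Multisets}
 In a standard plane, an integer multiset $S$ is equidistributed from all directions outside $D$ if and only if $\mu_S \in \mu_{L_a} + \ZZ\ml(D)$ for some $a \in \fq$.
 In particular, an integer multiset in $\AG(2,q)$ with exactly 3 inequidistributed directions has an affine image whose multiplicity function lies in $\ZZ\ml(D)$ or in $\mu_L + \ZZ\ml(D)$.
\end{thm}

Both theorems are proved in Section \ref{Sec:Three}, and Corollary \ref{Crl:Translation} extends them to translation planes.

Several ingredients are borrowed.
Counting along the lines through a point is used in \cite{KS,ASW,GKS,ACW}.
That the line counts yield an additive map is the idea behind \cite[Theorem 4.6]{ACW}, and formula \eqref{Eq:L} is \cite[Lemma 4.5]{ACW}, with the prime case in \cite[Section 5]{KS}.
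Extremal lines serve as a starting point in \cite{BCGG}, and in the two-direction case in \cite[Section 2.1]{ASW}.
What we add is a choice of coordinates in which the normalised line counts are equal to their own fractional parts.
The counting identity then displays the set, together with its extra parallel lines.
This removes the need for lifts, the deletion of lines, the prime case, polynomials, and induction.

Appendix \ref{Sec:Pairs}, which is not needed for the classification, derives the two theorems of \cite{ACW} on pairs of sets from the same count.

\section{Multisets inequidistributed from three directions}
\label{Sec:Three}

\subsection{The construction}

Define $\tau_a(x) = \Tr(ax)/p \in [0,1)$.
Since the trace is additive, $\tau_a(x-y)$ equals $\tau_a(x)-\tau_a(y)+1$ if $\tau_a(x) < \tau_a(y)$, and $\tau_a(x)-\tau_a(y)$ otherwise.
In other words,
\begin{equation}
 \label{Eq:L}
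 \mu_{L_a}(x,y) = \tau_a(y) - \tau_a(x) + \tau_a(x-y).
\end{equation}

\begin{lm}
 \label{Lm:Construction}
 In a standard plane, an integer multiset $S$ with $\mu_S \in \mu_{L_a} + \ZZ\ml(D)$ is equidistributed from all directions outside $D$.
 The set $L$ is inequidistributed from all directions in $D$.
\end{lm}

\begin{proof}
 By \eqref{Eq:L}, $\mu_S(x,y)$ is a sum of a function of $x$, a function of $y$, and a function of $x-y$.
 A line with direction outside $D$ meets each line with direction in $D$ once, so along it each of $x$, $y$, and $x-y$ runs through $\fq$.
 Hence $\mu_S$ has the same sum on all such lines.
 The set $L$ is non-empty, but misses the lines $Y=0$, $X=Y$, and $X=b$ with $\Tr(b)=p-1$.
\end{proof}

\subsection{The classification}

In any affine plane of order $q$, the $q+1$ lines through a point $P$ cover every other point once.
Thus, for every integer multiset $S$,
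\begin{equation}
 \label{Eq:Count}
 \sum_{\ell \ni P} |S \cap \ell| = |S| + q\mu_S(P).
\end{equation}

\begin{lm}
 \label{Lm:Key}
 Let $S$ be an integer multiset in a standard plane, equidistributed from all directions outside $D$.
 Let $v(t)$ and $w(t)$ be its intersection sizes with the lines $X=t$ and $Y=t$, and put
 \[
  F(x) = \frac{v(0)-v(x)}q, \qquad G(y) = \frac{w(y)-w(0)}q.
 \]
 Then
 \begin{equation}
  \label{Eq:Key}
  \mu_S(x,y) = \mu_S(x-y,0) + G(y) - F(x) + F(x-y),
 \end{equation}
 and for some $a \in \fq$, both $F$ and $G$ have fractional part $\tau_a$.
\end{lm}

\begin{proof}
 Subtract \eqref{Eq:Count} for the point $(x-y,0)$ from \eqref{Eq:Count} for the point $(x,y)$.
 The two points are on the same line with direction $(1)$, and each line with direction outside $D$ contributes $|S|/q$, so these terms cancel.
 We are left with
 \[
  v(x) - v(x-y) + w(y) - w(0) = q\mu_S(x,y) - q\mu_S(x-y,0),
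 \]
 which is \eqref{Eq:Key}.

 Modulo 1, equation \eqref{Eq:Key} reads $F(x-y) \equiv F(x) - G(y)$.
 As $F(0)=0$, taking $x=y$ gives $F \equiv G$.
 Therefore $F$ induces a group homomorphism $\fq \to \QQ/\ZZ$.
 Since $\fq$ has characteristic $p$, its values lie in $\frac1p\ZZ/\ZZ$.
 So $pF$ modulo $p$ is an $\FF_p$-linear functional on $\fq$, and thus equals $x \mapsto \Tr(ax)$ for some $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sets}]
 The claim about $L$ is in Lemma \ref{Lm:Construction}.
 Let $S$ be a set with exactly 3 inequidistributed directions.
 A line contained in $S$ and a line disjoint from $S$ cannot meet, so at most one parallel class has lines of both kinds.
 The affine group is 3-transitive on directions, so we may assume that the inequidistributed directions are $(\infty)$, $(0)$, and $(1)$, and that neither $(\infty)$ nor $(0)$ has lines of both kinds.
 Then any two vertical lines, and any two horizontal lines, have intersection sizes with $S$ that differ by less than $q$.

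 Translate $S$ so that $X=0$ is a vertical line with the most points of $S$, and $Y=0$ is a horizontal line with the fewest.
 Now the functions $F$ and $G$ of Lemma \ref{Lm:Key} take their values in $[0,1)$, and hence $F = G = \tau_a$.
 By \eqref{Eq:L} and \eqref{Eq:Key},
 \[
  \mu_S(x,y) = \mu_{L_a}(x,y) + \mu_S(x-y,0).
 \]
 The last term is the multiplicity function of a union of lines with slope 1, namely those through a point of $S$ on $Y=0$.
 Since $\mu_S \leq 1$, the set $S$ is the disjoint union of $L_a$ and these lines.
 Finally, $a \neq 0$, because $F$ is not constant.
 Apply $(x,y) \mapsto (ax,ay)$.
\end{proof}

For $q=p$, the only line with slope 1 that misses $L$ is $X=Y$.
Adding it gives the complement of the mirror image of $L$, so we have also proved Theorem \ref{Thm:KS}.

\begin{proof}[Proof of Theorem \ref{Thm:Multisets}]
 Sufficiency is in Lemma \ref{Lm:Construction}.
 For necessity, $F-\tau_a$ and $G-\tau_a$ are integer-valued by Lemma \ref{Lm:Key}, so subtracting \eqref{Eq:L} from \eqref{Eq:Key} gives $\mu_S - \mu_{L_a} \in \ZZ\ml(D)$.
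 For the last claim, move the 3 directions to $D$ and, if $a \neq 0$, apply $(x,y) \mapsto (ax,ay)$, which preserves $\ZZ\ml(D)$.
\end{proof}

\subsection{Translation planes}

We use the classical description of a finite translation plane \cite{Andre,BB}.
Its order is a prime power $q=p^h$, its points form a $2h$-dimensional vector space $W$ over $\FF_p$, and its parallel classes are the sets of cosets of $q+1$ subspaces of dimension $h$, any two of which intersect trivially.

\begin{crl}[{\cite[Corollaries 4.10 and 4.11]{ACW}}]
 \label{Crl:Translation}
 Given 3 directions of a translation plane $A_q$, there are coordinates in which $A_q$ is standard and these directions are $(\infty)$, $(0)$, and $(1)$.
 In any such coordinates, the integer multisets whose set of inequidistributed directions is $D$ are the same in $A_q$ as in $\AG(2,q)$.
 They are therefore described by Theorem \ref{Thm:Multisets}, and the ordinary sets among them by Theorem \ref{Thm:Sets}.
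\end{crl}

\begin{proof}
 Let $W_\infty$, $W_0$, $W_1$ be the subspaces of the given directions.
 Then $W = W_0 \oplus W_\infty$, and $W_1$ is the graph of an isomorphism $\theta: W_0 \to W_\infty$.
 Identify $W_0$ with $(\fq,+)$ and give $x+\theta(y)$ the coordinates $(x,y)$.
 The cosets of the three subspaces become $X=t$, $Y=t$, and $X-Y=t$.

 Equidistribution from a direction in $D$ involves only these lines.
 By Theorem \ref{Thm:Multisets}, so does equidistribution from all directions outside $D$.
\end{proof}

\begin{rmk}
 The argument does not need a group.
 Let $S$ be a set with exactly 3 inequidistributed directions in any finite affine plane.
 Name the directions and choose the origin $(e,e)$ as in the proof of Theorem \ref{Thm:Sets}, labelling the vertical and horizontal lines so that $X=Y$ is a line with direction $(1)$.
 Define a loop on the labels by requiring that $(t \circ y,y)$ be on the line with direction $(1)$ through $(t,e)$.
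 Comparing \eqref{Eq:Count} at these two points gives
 \[
  \mu_S(t \circ y,y) = \mu_S(t,e) + G(y) - F(t \circ y) + F(t),
 \]
 with $F$ and $G$ again taking values in $[0,1)$.
 Putting $t=e$ shows that $F=G$, so $F$ induces a homomorphism from the loop to $\QQ/\ZZ$.
 The integer $F(y)-F(t \circ y)+F(t)$ is 1 if $F(t \circ y) < F(y)$, and 0 otherwise.
 Thus $S$ is the disjoint union of $\sett{(x,y)}{F(x)<F(y)}$ and some lines with direction $(1)$.
 The former set is the inflated corner set of \cite{BCGG}.
 Loop homomorphisms play a similar role in Moorhouse's work on the $p$-rank of 3-nets \cite{Moorhouse}.
\end{rmk}

\section*{Use of artificial intelligence}

This paper, including its proofs, was written by the AI model Claude.

\appendix

\section{Pairs of sets}
\label{Sec:Pairs}

A pair of sets $(S,T)$ \emph{cross-determines} the direction of each line that joins a point of $S$ to a different point of $T$.
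Part (1) below is proved as in \cite[Appendix A]{ACW}.
Part (2) is proved in \cite{ACW} with a Hoffman-type eigenvalue bound, but it follows from the same identity as (1).

\begin{thm}[{\cite[Theorems 1.7 and 1.9]{ACW}}]
 Let $S$ and $T$ be integer multisets in an affine plane $A_q$, and put $m = \sum_P \mu_S(P)\mu_T(P)$.
 \begin{enumerate}
  \item If $S$ and $T$ have no inequidistributed direction in common, then $m = |S||T|/q^2$.
  \item If $S$ and $T$ are sets that cross-determine at most $\frac{q+1}2$ directions, then $|S||T| \leq q^2$, and equality implies $S=T$.
 \end{enumerate}
\end{thm}

\begin{proof}
 For each direction $(d)$, summing over its lines, put
 \[
  \gamma_d = \sum_{\ell \in (d)} \left(|S \cap \ell| - \frac{|S|}q\right)\left(|T \cap \ell| - \frac{|T|}q\right) = \sum_{\ell \in (d)} |S \cap \ell||T \cap \ell| - \frac{|S||T|}q.
 \]
 Multiplying \eqref{Eq:Count} by $\mu_T(P)$ and summing over $P$ gives
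 \begin{equation}
  \label{Eq:Cov}
  \sum_d \gamma_d = qm - \frac{|S||T|}q.
 \end{equation}
 In (1) every $\gamma_d$ vanishes, and the claim follows.

 For (2), suppose that $r = \sqrt{|S||T|} \geq q$.
 Since $m = |S \cap T| \leq r$, the number $\varepsilon = r^2/q - m$ is non-negative.
 At least $\frac{q+1}2$ directions are not cross-determined, and each of them has $\gamma_d = -\varepsilon$.
 Hence
 \[
  \sum_d |\gamma_d| \geq \sum_d \gamma_d + (q+1)\varepsilon = r^2 - m.
 \]
 On the other hand, the Cauchy--Schwarz inequality, \eqref{Eq:Cov} for the pairs $(S,S)$ and $(T,T)$, and the AM--GM inequality give
 \[
  \sum_d |\gamma_d| \leq r\sqrt{\left(q-\frac{|S|}q\right)\left(q-\frac{|T|}q\right)} \leq r\left(q - \frac{|S|+|T|}{2q}\right) \leq qr - \frac{r^2}q.
 \]
 Together, these say that $r(r-q)+\varepsilon \leq 0$.
 So $r=q$ and $|S \cap T| = q$, which forces $S=T$.
\end{proof}

\end{document}
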